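\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\Delta t}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Optimal beam decay and long-time FEM errors]{A piezoelectric Euler-Bernoulli beam with rough coefficients: optimal decay and uniform-in-time FEM error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an inhomogeneous cantilever with tip mass, moment of inertia and a passive dynamic boundary controller. For smooth coefficients, Mileti\'c and Arnold proved that this system is not exponentially stable. We find the optimal decay rate for every modulus of continuity of the coefficients. In the integral Zygmund class, which contains all functions of bounded variation, classical solutions decay like $1/t$ and their energy like $1/t^2$. No beam with bounded measurable coefficients has a faster uniform rate, and the rate is lost under every weaker modulus. For absolutely continuous coefficients we also compute the leading constant.

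In the second part we show that the dissipative finite element method of Mileti\'c and Arnold converges with second order in space and time, uniformly on the whole half-line $t\ge0$. The regularity required of the initial data is optimal.
\end{abstract}

\maketitle

\section{Model}

A cantilever carrying a rigid body is a basic model for antennas on flexible masts, wind turbine towers and piezoelectric positioning devices. It is described by the Euler-Bernoulli beam (EBB) equation with dynamic boundary conditions. If only the velocity and the angular velocity of the body are fed back, the energy tends to zero, but not uniformly \cite{LM,Rao}. Kugi and Thull \cite{KT} designed a dynamic controller of this low order for a piezoelectric beam and proved asymptotic stability. For $C^4$ coefficients, Mileti\'c and Arnold \cite{MA} derived an expansion of the closed-loop eigenvalues which gives $\re\lambda_n=\mathcal O(1/n)$. This excludes exponential stability, but it provides no decay rate.

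Rates are known for static feedback. Fkirine and Paunonen \cite{FP} proved that the energy of classical solutions is $o(1/t)$. For combined force and torque feedback they assume $C^4$ coefficients satisfying a multiplier condition. Paunonen and Seifert \cite{PS} obtained $\mathcal O(1/t)$ for nonlinear damping. Zhou \cite{Zhou} analyzed the resolvent estimate of \cite{FP} further, leaving the rate unchanged and its optimality open. For smooth coefficients, the spectrum of the undamped beam was studied in \cite{GI}.

Layered or patched beams have discontinuous coefficients. For beams without a tip body, Augner \cite{Aug} treats piecewise Lipschitz coefficients whose jumps obey a monotonicity condition. Much more is known for the wave equation in one dimension: boundary observability holds in the Zygmund class \cite{FZ} and fails for H\"older coefficients \cite{CZ}.

Our first goal is to determine the decay rate of the controlled beam. We improve the energy decay from $o(1/t)$ to the optimal $o(1/t^2)$, with no multiplier or monotonicity condition and for coefficients in the integral Zygmund class. We also find the optimal rate in every rougher class, down to bounded measurable coefficients. Our second goal is to use these results to control the error of the finite element method (FEM) of \cite{MA} for all times.

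The deviation $u(t,x)$ of the beam from its reference trajectory solves
\begin{equation}\label{beam}
\begin{aligned}
\mu u_{tt}+(\Lambda u_{xx})_{xx}&=0,\qquad 0<x<L,\\
u(t,0)=u_x(t,0)&=0,\\
Ju_{xtt}(t,L)+(\Lambda u_{xx})(t,L)+\Theta_1(t)&=0,\\
Mu_{tt}(t,L)-(\Lambda u_{xx})_x(t,L)+\Theta_2(t)&=0.
\end{aligned}
\end{equation}
Here $M,J>0$ are the mass and the moment of inertia of the tip body. The density $\mu$ and the rigidity $\Lambda$ are measurable, and $c_0\le\mu,\Lambda\le1/c_0$ for some $c_0\in(0,1]$. With $y_1=u_x(t,L)$ and $y_2=u(t,L)$, the control law is
\begin{equation}\label{control}
\dot\zeta_j=A_j\zeta_j+b_j\dot y_j,\qquad
\Theta_j=k_jy_j+c_j\cdot\zeta_j+d_j\dot y_j,\qquad j=1,2,
\end{equation}
where $\zeta_j(t)\in\R^\nu$ and $k_j\ge0$. As in \cite{KT,MA}, the controller is strictly positive real. We use this through the Kalman-Yakubovich-Popov relations: there are symmetric positive definite matrices $P_j$, vectors $q_j$, and numbers $\epsilon_j>0$ and $0<\delta_j\le d_j$ with
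\begin{equation}\label{kyp}
P_jA_j+A_j^\top P_j=-q_jq_j^\top-\epsilon_jP_j,\qquad
P_jb_j=c_j-\tilde\delta_jq_j,\qquad \tilde\delta_j=\sqrt{2(d_j-\delta_j)}.
\end{equation}
The case $\nu=0$, $k_j=0$ is the static force and torque feedback of \cite{FP}.

We now turn to the numerical literature. The scheme of \cite{MA} combines Hermite cubics with the Crank-Nicolson method and dissipates the energy. Its error bound of order $h^2+(\dt)^2$ is proved by Gronwall's lemma, so the constant grows exponentially with the final time. For damped wave systems, Egger and Kugler \cite{EK} obtained uniform-in-time bounds from the uniform exponential stability of their scheme. Such stability is not available here. For polynomially stable systems, uniform decay of time discretizations has been enforced by adding numerical viscosity \cite{Haj}. We shall leave the scheme unchanged and use only that it is contractive.

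The paper is organized as follows. In \S\ref{s2} we prove the decay rates, derive the eigenvalue asymptotics and show that the rates are optimal. In \S\ref{s3} we give the uniform-in-time error bounds and their converse. The longer proofs are collected in Appendices A and B. The symbols $\lesssim$, $\asymp$, $c$, $C$ refer to constants that may depend on the beam and the controller, but not on time, frequency or discretization.

\section{Optimal non-exponential decay}\label{s2}

We use the setting of \cite{KT,MA}, with complex scalars. Let $H=\C\times\C\times L^2(0,L)$ with
\[
\|v\|_H^2=J|v^1|^2+M|v^2|^2+\int_0^L\mu|v^3|^2\,dx .
\]
The space $V=\{w\in H^2(0,L):w(0)=w'(0)=0\}$ is embedded in $H$ by $w\mapsto(w'(L),w(L),w)$. It carries the inner product
\[
a(u,w)=\int_0^L\Lambda u''\bar w''\,dx+k_1u'(L)\bar w'(L)+k_2u(L)\bar w(L),
\]
with norm $\|\cdot\|_a$. The associated self-adjoint operator $K$ on $H$ has the domain $\{u\in V: m:=\Lambda u''\in H^2\}$, and
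\[
Ku=\Big(\frac{m(L)+k_1u'(L)}J,\ \frac{-m'(L)+k_2u(L)}M,\ \frac{m''}\mu\Big).
\]
On $\cH=V\times H\times\C^\nu\times\C^\nu$ we measure $z=(u,v,\zeta_1,\zeta_2)$ by
$\|z\|^2=\|u\|_a^2+\|v\|_H^2+\sum_j\zeta_j^*P_j\zeta_j$, which is twice the energy. Then \eqref{beam}, \eqref{control} read $z_t=\A z$, where $\A=\cS+\Q$ on $D(K)\times V\times\C^{2\nu}$ and
\begin{align*}
\cS z&=(v,-Ku,0,0),\\
\Q z&=\Big(0,\big(-\tfrac{c_1\cdot\zeta_1+d_1v^1}J,-\tfrac{c_2\cdot\zeta_2+d_2v^2}M,0\big),A_1\zeta_1+b_1v^1,A_2\zeta_2+b_2v^2\Big).
\end{align*}
The operator $\cS$ is skew-adjoint with compact resolvent. If $\Pi$ is the orthogonal projection onto the components $v^1,v^2,\zeta_1,\zeta_2$, then $\Q=\Pi\Q\Pi$. By \eqref{kyp},
\[
-\re\langle\Q z,z\rangle=\sum_{j=1}^2\Big(\delta_j|v^j|^2+\tfrac12|q_j\cdot\zeta_j+\tilde\delta_jv^j|^2+\tfrac{\epsilon_j}2\zeta_j^*P_j\zeta_j\Big)\ge c\|\Pi z\|^2 .
\]
Hence $\A$ has compact resolvent and generates a contraction semigroup $T(t)$, and
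\begin{equation}\label{diss}
\int_0^\infty\|\Pi T(t)z\|^2dt\lesssim\|z\|^2,\qquad
\|\Pi z\|^2\lesssim\|z\|\,\|(is-\A)z\|\quad(s\in\R).
\end{equation}
The same bounds hold for $\A^*=-\cS+\Q^*$.

Let $s_n^2$, with $0<s_1\le s_2\le\dots$, be the eigenvalues of $K$, and let $\phi_n$ be real $H$-orthonormal eigenfunctions. Since $H_0^2(0,L)$ has codimension two in $V$, the min-max principle and comparison with the uniform clamped beam give $s_n\asymp n^2$. The vectors
\[
z_n=2^{-1/2}\big(\phi_n/(is_n),\phi_n,0,0\big)
\]
satisfy $\cS z_n=is_nz_n$. Together with their conjugates they form an orthonormal basis of $(\ker\cS)^\perp$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We assume that
\begin{equation}\label{mod}
\int_\delta^{L-\delta}|f(x+\delta)-2f(x)+f(x-\delta)|\,dx\le C\omega(\delta),\qquad 0<\delta<\tfrac L2,\quad f\in\{\mu,\Lambda\}.
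\end{equation}
Translations are continuous in $L^1$, so \emph{every} admissible pair $\mu,\Lambda$ satisfies \eqref{mod} for some modulus. The choice $\omega(\delta)=\delta$ defines the \emph{integral Zygmund class}. It contains all functions of bounded variation, and also nowhere differentiable functions. We put
\[
\Omega(\tau)=\tau\,\omega(1/\tau),\qquad \Phi_\gamma(s)=s\exp\big(\gamma\,\Omega(\sqrt s)\big).
\]
The function $\Omega$ is nondecreasing and $\Omega(\tau)=o(\tau)$. In particular, $\Phi_\gamma(rs)\ge r\Phi_\gamma(s)$ for $r\ge1$.

To pass from the resolvent to the semigroup we use the following result of Rozendaal, Seifert and Stahn \cite{RSS}.

\begin{theorem}\label{rss}
Let $\A$ generate a bounded $C_0$-semigroup $T(t)$ on a Hilbert space, with no spectrum on $i\R$. Suppose that $\|R(is,\A)\|\le\Psi(|s|)$, where $\Psi$ is continuous, increasing and satisfies $\Psi(rs)\ge cr^b\Psi(s)$ for some $b,c>0$, all $r\ge1$ and all large $s$. Then $\|T(t)\A^{-1}\|=\mathcal O(1/\Psi^{-1}(t))$ as $t\to\infty$.
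\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{mod}. Then $\A$ has no spectrum on $i\R$, and there is $\gamma>0$ such that $\|R(is,\A)\|\lesssim\Phi_\gamma(1+|s|)$ for $s\in\R$ and
\begin{equation}\label{rate}
\frac ct\le\|T(t)\A^{-1}\|\le\frac C{\Phi_\gamma^{-1}(t)},\qquad t\ge1.
\end{equation}
In particular, $\|T(t)\A^{-1}\|\asymp1/t$ for coefficients in the integral Zygmund class.
\end{theorem}

The proof rests on an estimate for the stationary beam equation, written as
\begin{equation}\label{ode}
Y'=\tau BY+F,\qquad BY=(Y_2,\ Y_3/\Lambda,\ Y_4,\ \mu Y_1),\qquad 0<x<L .
\end{equation}
The bilinear form $[Y,Z]=Y_1Z_4-Y_2Z_3+Y_3Z_2-Y_4Z_1$ satisfies $[BY,Z]+[Y,BZ]=0$ and $|[Y,Z]|\le|Y||Z|$.

Unlike the wave equation, \eqref{ode} has a mode that grows exponentially when we integrate from $L$ towards $0$. We eliminate it by pairing $Y$ with a positive solution. The positivity goes back to Leighton and Nehari \cite{LN}. Smoothing at the scale of the wavelength, combined with a first order correction, is adapted from the theory of the wave equation \cite{CDS,Tar,FZ}.

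\begin{lemma}\label{key}
Assume \eqref{mod}. Let $\tau\ge\max(1,1/L)$, and let $Y$ be an absolutely continuous solution of \eqref{ode}. Suppose that $[Y(0),e]=0$ for some vector $e\neq0$ with nonnegative entries. Then, with constants independent of $e$,
\begin{align}
|Y_j(L)|&\lesssim\sum_{i\ne j}|Y_i(L)|+\|F\|_{L^1},&&j=1,\dots,4,\label{keya}\\
|Y(x)|&\lesssim e^{C\Omega(\tau)}\big(|Y(x')|+\|F\|_{L^1}\big),&&0\le x\le x'\le L.\label{keyb}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: a positive solution.} Let $Z'=\tau BZ$, $Z(0)=e$. As $B$ has nonnegative entries, the components of $Z$ are nonnegative and nondecreasing. From $[Y,Z]'=[F,Z]$ we get
\begin{equation}\label{pair}
|[Y(x),Z(x)]|\le|Z(x)|\,\|F\|_{L^1},\qquad0\le x\le L.
\end{equation}
Let $\Sigma y=(y_2,y_3,y_4,y_1)$ be the cyclic shift. Entrywise $B\ge c_0\Sigma$, and so $Z(L)\ge e^{c_0\Sigma}Z(L-1/\tau)$. All entries of $e^{c_0\Sigma}$ are positive, and $|Z(L)|\le e^{1/c_0}|Z(L-1/\tau)|$. Thus $Z_i(L)\gtrsim|Z(L)|$ for every $i$, and \eqref{pair} gives \eqref{keya}.

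\emph{Step 2: normal form.} Extend $f\in\{\mu,\Lambda\}$ by $1$ to $\R$. The $L^1(\R)$ norm of its second difference with step $\delta$ is then $\lesssim\omega(\delta)+\delta$. Let $\tilde f$ be the convolution of $f$ with an even, nonnegative mollifier of width $r/\tau$, where $r\ge1$ will be fixed below. Both $\tilde f-f$ and $\tilde f''$ are integrals of second differences of $f$. By concavity of $\omega$,
\[
\|\tilde f-f\|_{L^1}\lesssim r\,\omega(1/\tau),\qquad
\|\tilde f''\|_{L^1}\lesssim\tau^2\omega(1/\tau),\qquad
\|\tilde f'\|_{L^\infty}\lesssim\tau/r .
\]
Integration by parts on $\R$ also gives $\|\tilde f'\|_{L^2}^2\le\|\tilde f\|_{L^\infty}\|\tilde f''\|_{L^1}$. Put
\begin{equation}\label{frame}
\rho=(\tilde\mu/\tilde\Lambda)^{1/4},\qquad\vartheta=(\tilde\mu^3\tilde\Lambda)^{1/8},\qquad
D=\diag(\vartheta,\vartheta/\rho,\rho/\vartheta,1/\vartheta).
\end{equation}
If $\tilde B$ is formed with $\tilde\mu,\tilde\Lambda$, then $D\tilde BD^{-1}=\rho\Sigma$. Moreover, $[DY,DZ]=[Y,Z]$.

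The matrix $E=D'D^{-1}$ is diagonal with trace zero. The unitary matrix $\Sigma$ has the simple eigenvalues $\pm1,\pm i$, and all entries of its unit eigenvectors have modulus $1/2$. In this eigenbasis $E$ therefore has zero diagonal. So there is a matrix $\Gamma$, depending linearly on $E$, with $\Sigma\Gamma-\Gamma\Sigma=-E$. Let $U=I+\Gamma/(\tau\rho)$, and fix $r$ so large that $|U-I|\le1/4$. The function $w=U^{-1}DY$ solves
\[
w'=\tau\rho\Sigma w+Gw+U^{-1}DF,\qquad
G=U^{-1}\Big(\frac{E\Gamma}{\tau\rho}-U'+\tau D(B-\tilde B)D^{-1}U\Big).
\]
The bounds on $\tilde f$ show that $\|G\|_{L^1}\lesssim\Omega(\tau)$.

\emph{Step 3: the unstable mode.} The vector $e_-=\frac12(1,-1,1,-1)$ satisfies $\Sigma e_-=-e_-$. Write $w=qe_-+w_\perp$ with $w_\perp\perp e_-$. Since $DZ$ has nonnegative entries,
\[
[e_-,DZ]=\tfrac12\sum_i(DZ)_i\ge\tfrac12|DZ| .
\]
As $[Uw,DZ]=[Y,Z]$, the bound \eqref{pair} yields
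$\frac12|q|\le|w_\perp|+\frac14|w|+C\|F\|_{L^1}$. Hence, at every point,
\begin{equation}\label{slave}
|w|\le6|w_\perp|+C\|F\|_{L^1}.
\end{equation}
On $e_-^\perp$ the eigenvalues of $\Sigma$ have nonnegative real parts. Therefore
\[
\frac d{dx}|w_\perp|\ge-|G||w|-C|F|\ge-C|G|\big(|w_\perp|+\|F\|_{L^1}\big)-C|F| .
\]
Gronwall's lemma, applied from $x'$ backwards, and \eqref{slave} prove \eqref{keyb}.
\end{proof}

We deduce a non-uniform Hautus estimate in the sense of \cite{CPSST}. The gain over \cite{FP} comes from \eqref{keya}: it lets us avoid estimating the bending moment at the tip by the angular velocity.

\begin{lemma}\label{hautus}
Assume \eqref{mod}. For large $|s|$, $\tau=\sqrt{|s|}$, and all $z=(u,v,\zeta_1,\zeta_2)\in D(\cS)$,
\[
\|z\|\lesssim e^{C\Omega(\tau)}\big(\tau|v(L)|+\tau^{-1}\|(is-\cS)z\|\big).
\]
\end{lemma}

\begin{proof}
By conjugation we may take $s>0$. Let $f=(f_1,f_2,f_3,f_4)=(is-\cS)z$ and $m=\Lambda u''$. Then $isu-v=f_1$ and $isv+Ku=f_2$. So $Y=(v,\,v'/\tau,\,im,\,im'/\tau)$ solves \eqref{ode} with
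\[
F=\tau^{-1}(0,-f_1'',0,i\mu f_2^3),\qquad\|F\|_{L^1}\lesssim\|f\|/\tau .
\]
Since $Y_1(0)=0$, Lemma \ref{key} applies with $e=(0,0,0,1)$. Inserting $u=(v+f_1)/(is)$ into the two tip equations gives, for large $s$,
\begin{equation}\label{tip}
s|v'(L)|\lesssim|m(L)|+\|f\|,\qquad|m'(L)|\lesssim s|v(L)|+\|f\| .
\end{equation}
With $b=\tau|v(L)|+\|f\|/\tau$, this implies
\[
|Y_1(L)|+|Y_4(L)|\lesssim b,\qquad|Y_2(L)|\lesssim\tau^{-3}|Y_3(L)|+b .
\]
By \eqref{keya}, $|Y_3(L)|\lesssim b+\tau^{-3}|Y_3(L)|$. Hence $|Y(L)|\lesssim b$ for large $\tau$, and \eqref{keyb} gives $\sup|Y|\lesssim e^{C\Omega(\tau)}b$. This controls $\|u\|_a$ and, with \eqref{tip}, $\|v\|_H$. Finally, $|\zeta_j|\lesssim\|f\|/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\A z=isz$. By \eqref{diss} we have $\Pi z=0$, so $\cS z=isz$. If $s=0$, then $z=0$ because $K$ is injective. Otherwise $u(L)=u'(L)=0$ and $Ku=s^2u$. Then $m(L)=m'(L)=0$ as well, and $u=0$ by uniqueness for \eqref{ode}. So $\A$ has no spectrum on $i\R$.

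Let $g=(is-\A)z$ with $|s|$ large. Since $(is-\cS)z=g+\Q\Pi z$, Lemma \ref{hautus} and \eqref{diss} give
\[
\|z\|\lesssim e^{C\Omega(\tau)}\big(\tau\|z\|^{1/2}\|g\|^{1/2}+\|g\|\big).
\]
Hence $\|z\|\lesssim|s|e^{2C\Omega(\tau)}\|g\|$. This is the resolvent bound, and Theorem \ref{rss} yields the upper bound in \eqref{rate}.

For the lower bound, take $g\in\operatorname{span}\{\phi_N,\dots,\phi_{2N}\}$ with $\|g\|_H=1$. Put $w=K^{-1}g$ and $m=\Lambda w''$. Then $\|m''\|_{L^2}\lesssim1$ and $\|m\|_{L^2}\lesssim\|w\|_a\le1/s_N\lesssim N^{-2}$. The trace inequality on $[L-L/N,L]$ gives
\[
N|m(L)|+|m'(L)|\lesssim N^{3/2}\|m\|_{L^2}+N^{-1/2}\|m''\|_{L^2}\lesssim N^{-1/2}.
\]
By the formula for $K$, it follows that $|g(L)|+|g'(L)|\lesssim N^{-1/2}$. By duality,
\[
\sum_{n=N}^{2N}\big(\phi_n(L)^2+\phi_n'(L)^2\big)\lesssim1/N ,
\]
so $\|\Pi z_n\|\lesssim1/N$ for some $n\in[N,2N]$. Now
\[
\frac d{dt}\Big(e^{-is_nt}\langle T(t)z_n,z_n\rangle\Big)=e^{-is_nt}\langle\Q\Pi T(t)z_n,\Pi z_n\rangle .
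\]
With \eqref{diss} we obtain $\|T(t)z_n\|\ge1-C\sqrt t/N$. Choose $N\asymp\sqrt t$ such that this is at least $1/2$. Since $\|\A z_n\|\lesssim N^2$, the lower bound follows.
\end{proof}

\begin{remark}
In the Zygmund class, \eqref{rate} gives $\|T(t)z_0\|=\mathcal O(t^{-2})$ for $z_0\in D(\A^2)$. By density, $\|T(t)z_0\|=o(1/t)$ for all $z_0\in D(\A)$, so the energy of classical solutions is $o(t^{-2})$. For rougher coefficients, \eqref{rate} gives the following bounds on $\|T(t)\A^{-1}\|$:
\begin{itemize}
\item $\mathcal O(t^{-b})$ for some $b>0$, if $\omega(\delta)=\delta\log(1/\delta)$ near $0$;
\item $\mathcal O((\log t)^{-2/(1-b)})$, if $\omega(\delta)=\delta^b$ with $0<b<1$;
\item $o((\log t)^{-2})$ for arbitrary bounded measurable coefficients.
\end{itemize}
\end{remark}

Next we identify the real parts of the eigenvalues, which lie inside the remainder term of the expansion in \cite{MA}.

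\begin{theorem}\label{spec}
Let $\mu,\Lambda$ belong to the integral Zygmund class.

\emph{(a)} The generalized eigenvectors of $\A$ contain a Riesz basis of $\cH$. With finitely many exceptions, the eigenvalues are simple and form pairs $\lambda_n,\bar\lambda_n$ with
\[
\lambda_n=is_n-\frac{d_2}2\phi_n(L)^2+\mathcal O(n^{-3}),\qquad
\phi_n(L)^2\asymp n^{-2},\qquad s_{n+1}-s_n\gtrsim n .
\]

\emph{(b)} If $\mu,\Lambda$ are absolutely continuous, then
\[
\lim_{n\to\infty}|\lambda_n|\re\lambda_n=-\kappa,\qquad
\lim_{t\to\infty}t\,\|T(t)\A^{-1}\|=\frac1{e\kappa},
\]
where
\[
\kappa=\frac{2d_2\,\mu(L)^{3/4}\Lambda(L)^{1/4}}{M^2\ell},\qquad \ell=\int_0^L(\mu/\Lambda)^{1/4}dx .
\]
\end{theorem}

\begin{proof}
We prove (a) here and (b) in Appendix A. Throughout, $\Omega$ is constant and $n$ is large.

\emph{Step 1: the undamped eigenfunctions.} Let $\tau=\sqrt{s_n}$ and
\begin{equation}\label{Yn}
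Y=\big(\phi_n,\ \phi_n'/\tau,\ \Lambda\phi_n''/\tau^2,\ (\Lambda\phi_n'')'/\tau^3\big).
\end{equation}
This vector solves \eqref{ode} with $F=0$ and $Y_1(0)=0$. At the tip,
\begin{equation}\label{tipn}
Y_4(L)=-\beta_n\phi_n(L),\quad\beta_n=\frac{Ms_n^2-k_2}{\tau^3}>0,\qquad
Y_3(L)=\frac{Js_n^2-k_1}{\tau^2}\,\phi_n'(L).
\end{equation}
The function $\hat Y(x)=(Y_1,-Y_2,Y_3,-Y_4)(L-x)$ solves \eqref{ode} with the reflected coefficients, and $[\hat Y(0),(1,0,0,\beta_n)]=0$. So \eqref{keyb} applies in both directions, and $\sup|Y|\lesssim\inf|Y|$.

The normalization of $\phi_n$ bounds $Y_1$ and $Y_3$ in $L^2$. Since $Y_1''=\tau^2Y_3/\Lambda$ and $Y_3''=\tau^2\mu Y_1$, interpolation bounds $Y_2$ and $Y_4$ in $L^2$. Hence $\sup|Y|\lesssim1$. Lemma \ref{hautus} with $z=z_n$ gives $\tau|\phi_n(L)|\gtrsim1$. With \eqref{tipn} we conclude that
\begin{equation}\label{flat}
|Y|\asymp1\ \text{ on }[0,L],\qquad|\phi_n(L)|\asymp n^{-1},\qquad|\phi_n'(L)|\lesssim n^{-2}.
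\end{equation}
There is a unit vector in $\operatorname{span}\{z_n,z_{n+1}\}$ with $v(L)=0$. For this vector and $s=s_n$, Lemma \ref{hautus} yields $s_{n+1}-s_n\gtrsim n$.

\emph{Step 2: perturbation.} The spectrum of $\cS+\varepsilon\Q$, $0\le\varepsilon\le1$, lies within the distance $\|\Q\|$ of that of $\cS$, and the gaps tend to infinity. By continuity of the spectral projections, there is $N$ with the following properties. For $n>N$, exactly one eigenvalue $\lambda_n$ of $\A$ lies within $\|\Q\|$ of $is_n$, and it is algebraically simple. The eigenvalues other than $\lambda_n,\bar\lambda_n$, $n>N$, have a spectral subspace $X_0$ of dimension $2N+2\nu$.

Split an eigenvector $\psi_n$ for $\lambda_n$ into a multiple of $z_n$ and $w_n\perp z_n$. On $z_n^\perp$ the inverse of $\lambda_n-\cS$ has norm $\mathcal O(1/n)$. So $(\lambda_n-\cS)\psi_n=\Q\psi_n$ implies $\|w_n\|\lesssim\|\Pi\psi_n\|/n$. Enlarging $N$ if necessary, we may thus normalize $\psi_n=z_n+w_n$. Since $\|\Pi z_n\|\lesssim1/n$, we get
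\begin{equation}\label{close}
\|\psi_n-z_n\|\lesssim n^{-2}.
\end{equation}
Consequently,
\[
\lambda_n-is_n=\langle\Q\psi_n,z_n\rangle=-\tfrac12\big(d_1\phi_n'(L)^2+d_2\phi_n(L)^2\big)+\mathcal O(n^{-3}),
\]
and \eqref{flat} gives the stated expansion.

Finally we use Bari's argument. Let $\mathcal U$ map $z_n,\bar z_n$ to $\psi_n,\bar\psi_n$ for $n>N$, and map the orthogonal complement of these vectors isomorphically onto $X_0$. By \eqref{close}, $\mathcal U-I$ is compact. Applying the spectral projections of $\A$ shows that $\mathcal U$ is injective. Hence it is an isomorphism, and we obtain a Riesz basis.
\end{proof}

The upper bound in Theorem \ref{main} is optimal for every modulus, up to the value of $\gamma$. For $\omega(\delta)\asymp\delta$ this is part of that theorem. The remaining moduli are covered by the next result, which is proved in Appendix A.

\begin{theorem}\label{sharp}
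Let $\omega$ be a modulus with $\omega(\delta)/\delta\to\infty$ as $\delta\to0$. There is a continuous function $\mu$ with values in $[\frac12,\frac32]$ such that $\mu$ and $\Lambda=1/\mu$ satisfy \eqref{mod}, and
\[
\|R(i\sigma_j,\A)\|\ge\Phi_{1/2}(\sigma_j),\qquad
\|T(t_j)\A^{-1}\|\ge\frac1{8\,\Phi_{1/2}^{-1}(t_j)}
\]
for some sequences $\sigma_j,t_j\to\infty$. In particular, $\|T(t)\A^{-1}\|$ is not $\mathcal O(1/t)$.
\end{theorem}

\section{Long-time accuracy of the dissipative FEM}\label{s3}

In this section and in Appendix B, $\mu$ and $\Lambda$ belong to the integral Zygmund class.

\subsection{Fully discrete scheme}

Let $W_h\subset V$ be finite dimensional, and let $\cH_h=W_h\times W_h\times\C^{2\nu}\subset\cH$. The Galerkin operator $\A_h$ on $\cH_h$ is defined by
\begin{equation}\label{Ah}
\langle\A_hz,\tilde z\rangle=a(v,\tilde u)-a(u,\tilde v)+\langle\Q z,\tilde z\rangle,\qquad z,\tilde z\in\cH_h.
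\end{equation}
With $t_k=k\dt$ and $z^{k+1/2}=\frac12(z^k+z^{k+1})$, the scheme of \cite{MA} is
\begin{equation}\label{CN}
z^{k+1}-z^k=\dt\,\A_hz^{k+1/2},\qquad z^0=\cP z_0 .
\end{equation}
Here $\cP$ is the orthogonal projection of $\cH$ onto $\cH_h$. Since $\A_h$ is dissipative, each step is a contraction. In particular, another starting value adds at most $\|z^0-\cP z_0\|$ to the error.

Let $R_h$ be the $a$-orthogonal projection onto $W_h$. The space $W_h$ enters our estimates only through the number
\[
\eta=\sup\{\|w-R_hw\|_a:\ w\in D(K),\ \|Kw\|_H\le1\}.
\]
Consider Hermite cubics on an arbitrary mesh of maximal width $h$. Their second derivatives are exactly the discontinuous piecewise linear functions. Also $\|\Lambda w''\|_{H^2}\lesssim\|Kw\|_H$. So $\eta\lesssim h^2$ if $\Lambda$ is piecewise $H^2$ and its finitely many break points are nodes. For general $\Lambda$ one may follow \cite{BO} and take all $w\in V$ for which $\Lambda w''$ is piecewise linear. Then again $\eta\lesssim h^2$.

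\subsection{Error estimates: uniform in time}

We keep the space $X_0$ from the proof of Theorem \ref{spec}. For $j\ge1$, let $X_j$ be spanned by those $\psi_n,\bar\psi_n$ with $n>N$ and $2^{j-1}\le|\lambda_n|<2^j$. We may assume $|\lambda_n|\ge1$ for $n>N$. Every $z\in\cH$ has an expansion $z=\sum_jz_{(j)}$ with $z_{(j)}\in X_j$, and $\|z\|^2\asymp\sum_j\|z_{(j)}\|^2$. We define
\[
\|z\|_\theta^2=\sum_{j\ge0}2^{2\theta j}\|z_{(j)}\|^2,\qquad\theta\ge0.
\]
For integer $\theta$ this norm is equivalent to the graph norm of $D(\A^\theta)$.

\begin{theorem}\label{fem}
Let $\eta\le1$, $\dt\le1$ and $\alpha,\beta\in[0,2]$. Then
\[
\sup_{k\ge0}\|z^k-T(t_k)z_0\|\le C\big(\eta^{\alpha/2}\|z_0\|_\alpha+(\dt)^\beta\|z_0\|_{2\beta}\big),
\]
with $C$ independent of $W_h$, $\dt$ and $z_0$. In particular, if $\eta\lesssim h^2$, then
\[
\sup_{k\ge0}\|z^k-T(t_k)z_0\|\le C\big(h^2\|\A^2z_0\|+(\dt)^2\|\A^4z_0\|\big).
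\]
\end{theorem}

No relation between $h$ and $\dt$ is required. The finite-time estimate in \cite{MA} already involves four time derivatives of $u$ in $H^2$, which for an eigenmode is of the size $\|\A^4z_0\|$.

\subsection{Error estimates: optimality}

Let $\mathcal E_\theta(h,\dt)$ be the supremum of $\|z^k-T(t_k)z_0\|$ over all $k\ge0$ and all $z_0$ with $\|z_0\|_\theta\le1$. For $\eta\lesssim h^2$, Theorem \ref{fem} gives
\[
\mathcal E_\theta(h,\dt)\lesssim h^{\min(\theta,2)}+(\dt)^{\min(\theta/2,2)}.
\]
The regularity in this bound cannot be lowered, even for the uniform beam.

\begin{theorem}\label{femsharp}
Let $\mu=\Lambda=1$, let $W_h$ consist of Hermite cubics on a uniform mesh, and let $\theta\ge0$. For small $h$ and small $\dt$, respectively,
\[
\liminf_{\dt\to0}\mathcal E_\theta(h,\dt)\ge c\,h^\theta,\qquad
\liminf_{h\to0}\mathcal E_\theta(h,\dt)\ge c\,(\dt)^{\theta/2}.
\]
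\end{theorem}

Both theorems are proved in Appendix B.

\begin{remark}
The exponents have a simple meaning. A mode of frequency $s$ is damped on the time scale $s$. During this time it accumulates phase errors of size $h^4s^4$ and $(\dt)^2s^4$. Theorem \ref{fem} makes no claim about the decay rate of discrete modes that the mesh does not resolve.
\end{remark}

\section{Appendix A}

\begin{proof}[\textbf{Proof of Theorem \ref{spec}(b)}]
Define $\rho,\vartheta,D$ by \eqref{frame}, now with $\mu,\Lambda$ in place of $\tilde\mu,\tilde\Lambda$. Then $E=D'D^{-1}=\diag(e_1,e_2,-e_2,-e_1)$ is integrable and independent of $n$. With $Y$ from \eqref{Yn}, the vector $y=DY$ is uniformly bounded and solves $y'=\tau\rho\Sigma y+Ey$. Write
\[
y=(r_1+p+q,\ r_2+p-q,\ -r_1+p+q,\ -r_2+p-q).
\]
Then $p'=\tau\rho p+\mathcal O(|E|)$ and $q'=-\tau\rho q+\mathcal O(|E|)$. We integrate the first equation from $L$ and the second from $0$. As $n\to\infty$, dominated convergence gives $p(x)\to0$ for $x<L$ and $q(x)\to0$ for $x>0$. Furthermore,
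\begin{align*}
(r_1r_2)'&=-\tau\rho(r_1^2-r_2^2)+\mathcal O(|E|),\\
(r_1^2+r_2^2)'&=(e_1-e_2)(r_1^2-r_2^2)+\mathcal O\big(|E|(|p|+|q|)\big).
\end{align*}
By the first identity, the integral of $\rho(r_1^2-r_2^2)$ over any interval tends to zero. So $r_1^2-r_2^2\to0$ weak-$*$ in $L^\infty$. By the second identity, $(r_1^2+r_2^2)(x)-(r_1^2+r_2^2)(L)\to0$ pointwise and boundedly. Hence
\[
1+o(1)=\int_0^L\mu\phi_n^2\,dx=\int_0^L\rho y_1^2\,dx=\frac\ell2(r_1^2+r_2^2)(L)+o(1).
\]
At $x=L$ the quantities $y_1,y_2,q$ tend to zero. So there $r_1,r_2=-p+o(1)$ and $y_4=2p+o(1)$, which gives $y_4(L)^2\to4/\ell$. Now \eqref{tipn} yields $s_n\phi_n(L)^2\to4\vartheta(L)^2/(M^2\ell)$. With part (a) this proves the first limit.

For the second limit, write $tT(t)\A^{-1}=\mathcal U\Delta(t)\mathcal U^{-1}$. The operator $\Delta(t)$ consists of a finite block that tends to zero, and of the diagonal entries $te^{\lambda_nt}/\lambda_n$ and their conjugates. It is uniformly bounded, and $\Delta(t),\Delta(t)^*\to0$ strongly. Since $\mathcal U-I$ and $\mathcal U^{-1}-I$ are compact, $t\|T(t)\A^{-1}\|-\|\Delta(t)\|\to0$. Weyl's law $s_n\sim(\pi n/\ell)^2$, which holds for continuous coefficients by min-max bracketing, gives $s_{n+1}/s_n\to1$. Therefore $\|\Delta(t)\|\to\max_{x>0}xe^{-\kappa x}=1/(e\kappa)$.
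\end{proof}

The next construction uses the resonant coefficients of \cite{CDS,CZ}. We insert them into an eigenfunction in such a way that its frequency and its boundary values are unchanged.

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Choose disjoint closed intervals $I_j\subset(0,L)$ of lengths $8l_j$. Starting from $\mu_0=1$, we construct $\mu_j=\mu_{j-1}+p_j$, where $p_j$ is smooth and supported in $I_j$ and $\sum_j\|p_j\|_\infty<1/2$. The rigidity is always the reciprocal of the density.

\emph{Step 1: a localized quasimode.} Fix $j$, write $l=l_j$, and let $x_*$ be the midpoint of $I_j$. Take an eigenfunction $\phi_n$ of the beam with density $\mu_{j-1}$, and let $\tau$ and $Y$ be as in \eqref{Yn}. In Steps 1 and 2, constants may depend on $j$ and $\mu_{j-1}$, but not on $n$. The functions $f=(Y_1-Y_3)/2$ and $g=(Y_1+Y_3)/2$ satisfy
\[
\phi_n=f+g,\qquad f''=-\tau^2\mu_{j-1}f,\qquad g''=\tau^2\mu_{j-1}g .
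\]
On $I_j$ we have $\mu_{j-1}=1$. By \eqref{flat}, $g$ and its first four derivatives are $\mathcal O(e^{-c\tau})$ for $|x-x_*|\le3l$. Again by \eqref{flat}, $f=b\cos\varphi$ on $I_j$, where $\varphi=\tau(x-x_0)$, $|x_0-x_*|\le\pi/\tau$ and $|b|\asymp1$.

Fix a smooth odd function $\chi$, supported in $\frac12\le|x|\le1$, with $\int_{-1}^0\chi=1$. Put
\[
\varepsilon(x)=\frac{\omega(1/\tau)}l\,\chi\Big(\frac{x-x_0}l\Big),\qquad
\beta(x)=\tau\int_0^x\varepsilon\cos^2\varphi\,d\xi,
\]
\[
p_j=2\varepsilon\sin2\varphi-\frac{\varepsilon'}\tau\cos^2\varphi-\varepsilon^2\cos^4\varphi .
\]
By parity, $\beta=0$ for $|x-x_0|\ge l$. For $|x-x_0|\le l/2$ we have $\beta=(\frac12+o(1))\Omega(\tau)$ as $n\to\infty$. Differentiation shows that
\[
(fe^\beta)''=-\tau^2\mu_j\,fe^\beta\quad\text{on }[0,L].
\]
Let $\chi_0$ be smooth, equal to $0$ for $|x-x_*|\le2l$ and to $1$ for $|x-x_*|\ge3l$. Then $(\chi_0g)''=\tau^2\mu_j\chi_0g+r$, where $\|r\|_{H^2}\lesssim e^{-c\tau}$ and $\mu_j=1$ on the support of $r$. The function $\tilde u=fe^\beta+\chi_0g$ equals $\phi_n$ outside $I_j$ and satisfies
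\[
(\tilde u''/\mu_j)''=\tau^4\mu_j\tilde u+\tau^2r+r''.
\]
Let $s=\tau^2$ and $\tilde z=(\tilde u/(is),\tilde u,0,0)$. For the beam with density $\mu_j$ we have shown that
\[
\|(is-\cS)\tilde z\|\lesssim e^{-c\tau},\qquad\|\Pi\tilde z\|\lesssim1/\tau,\qquad\|\tilde z\|\gtrsim e^{\Omega(\tau)/3}.
\]

\emph{Step 2: the resolvent.} Let $R=R(is,\A)$ for this beam. By \eqref{diss} for $\A^*$, we have $\|R\Pi\|^2=\|\Pi R^*\|^2\lesssim\|R\|$. The identity $\tilde z=R\big((is-\cS)\tilde z-\Pi\Q\Pi\tilde z\big)$ then gives
\[
e^{\Omega(\tau)/3}\lesssim e^{-c\tau}\|R\|+\tau^{-1}\|R\|^{1/2}.
\]
Since $\Omega(\tau)\to\infty$ and $\Omega(\tau)=o(\tau)$, we obtain $\|R\|>\Phi_{1/2}(s)$ for all large $n$. We shall fix such an $n$ and write $\tau_j=\tau$, $\sigma_j=s$.

\emph{Step 3: the limit.} For large $n$ we have, with an absolute constant $C$,
\begin{equation}\label{pj}
|p_j|+|p_j'|/\tau_j\le C\omega(1/\tau_j)/l_j .
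\end{equation}
Thus $\|p_j\|_\infty$ can be made arbitrarily small. For fixed $s$, the norm $\|R(is,\A)\|$ depends continuously on $(\mu,\Lambda)\in L^\infty\times L^\infty$. Indeed, after elimination of $v$ the resolvent equation is given by an isomorphism $V\times\C^{2\nu}\to V'\times\C^{2\nu}$, and this isomorphism and the norms depend continuously on the coefficients. So we can choose the later $p_i$ so small that $\|R(i\sigma_j,\A)\|\ge\Phi_{1/2}(\sigma_j)$ holds for all $j$ for the uniform limit $\mu=\lim\mu_j$. We also require
\[
\omega(1/\tau_{j+1})\le\tfrac12\omega(1/\tau_j),\qquad\Omega(\tau_{j+1})\ge2\Omega(\tau_j).
\]
By \eqref{pj}, $\|p_j(\cdot+\delta)-p_j\|_{L^1}\le C\omega(1/\tau_j)\min(1,\tau_j\delta)$. Summation over $j$ gives
\[
\|\mu(\cdot+\delta)-\mu\|_{L^1}\lesssim\sum_{\tau_j\ge1/\delta}\omega(1/\tau_j)+\delta\sum_{\tau_j<1/\delta}\Omega(\tau_j)\le4\omega(\delta).
\]
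The same bound follows for $1/\mu$, and so \eqref{mod} holds.

Finally, with $R=R(i\sigma_j,\A)$,
\[
R=\int_0^te^{-i\sigma_j\xi}T(\xi)\,d\xi+e^{-i\sigma_jt}T(t)\A^{-1}(i\sigma_jR-I).
\]
At $t_j=\|R\|/2$ this yields $\|T(t_j)\A^{-1}\|\ge1/(4\sigma_j)$. Moreover, $\sigma_j\le\Phi_{1/2}^{-1}(2t_j)\le2\Phi_{1/2}^{-1}(t_j)$.
\end{proof}

\begin{remark}
Take $\omega(\delta)=\delta\log^2(1/\delta)$ near $0$, and require also $\log\tau_j\ge1/l_j$. By \eqref{pj}, $\mu$ is then H\"older continuous with every exponent less than one. Nevertheless, $\|T(t)\A^{-1}\|$ is not $\mathcal O(t^{-b})$ for any $b>0$.
\end{remark}

\section{Appendix B}

\begin{proof}[\textbf{Proof of Theorem \ref{fem}}]
\emph{Step 1: consistency.} We compare with the Ritz projection, as is customary for second order equations \cite{Bak}. For $w\in V$ and $e=w-R_hw$ we have
\[
\|e\|_H^2=a\big(e,(I-R_h)K^{-1}e\big)\le\eta\|e\|_a\|e\|_H .
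\]
Hence
\begin{equation}\label{AN}
\|w-R_hw\|_H\le\eta\|w\|_a,\qquad\|w-R_hw\|_H\le\eta^2\|Kw\|_H\quad\text{if }w\in D(K).
\end{equation}
Let $\cR=\diag(R_h,R_h,I,I)$. Since $\|\cS y\|\lesssim\|\A y\|$, we obtain
\begin{equation}\label{ritz}
\|y-\cR y\|\lesssim\eta\|\A y\|,\qquad y\in D(\A).
\end{equation}
For $y\in D(\A^3)$, \eqref{Ah} shows that $\A_h\cR y=\cP\A y+\cP\Q(\cR-I)y$. Therefore
\[
\A_h\cR y-\cR\A y=\cP(I-\cR)\A y+\cP\Q(\cR-I)y .
\]
Only velocity components contribute to the right-hand side. The velocity components of $\A y$ and $y$ are the first components of $\A^2y$ and $\A y$, respectively. So \eqref{AN} gives
\begin{equation}\label{cons}
\|\A_h\cR y-\cR\A y\|\lesssim\eta^2\|\A^3y\| .
\end{equation}

\emph{Step 2: dyadic blocks.} Let $r(x)=(1+x/2)/(1-x/2)$ and $\mathcal T=r(\dt\A)$, which is a contraction. By Theorem \ref{spec}, each $X_j$ has a Hilbert norm $|\cdot|$, equivalent to $\|\cdot\|$ uniformly in $j$, such that
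\[
|\A y|\lesssim2^j|y|,\qquad\re(\A y,y)\le-c\,2^{-j}|y|^2,\qquad y\in X_j .
\]
For $j\ge1$ we declare the eigenvectors orthonormal. For $j=0$ we use a Lyapunov norm of the Hurwitz matrix $\A|_{X_0}$.

Assume $2^j\dt\le1$, and let $y^k=\mathcal T^ky$ with $y\in X_j$. Then
\[
|y^{k+1}|^2-|y^k|^2\le-2c\,2^{-j}\dt\,|y^{k+1/2}|^2,\qquad|y^k|\lesssim|y^{k+1/2}| .
\]
Consequently,
\begin{equation}\label{block}
\|T(t_k)y\|+\|\mathcal T^ky\|\lesssim\exp(-c\,2^{-j}t_k)\|y\|,\qquad y\in X_j .
\end{equation}
Taylor expansion gives $\|\mathcal T-T(\dt)\|\lesssim(2^j\dt)^3$ on $X_j$. We insert this and \eqref{block} into
\[
\mathcal T^k-T(t_k)=\sum_{i<k}\mathcal T^{k-1-i}\big(\mathcal T-T(\dt)\big)T(t_i)
\]
and obtain
\begin{equation}\label{time}
\sup_k\|\mathcal T^ky-T(t_k)y\|\lesssim(4^j\dt)^2\|y\|,\qquad y\in X_j .
\end{equation}

\emph{Step 3: splitting of the data.} Let $j_*\ge0$ be the largest integer with $4^{j_*}\max(\eta,\dt)\le1$. Write $z_{(j)}$ for the components of $z_0$, and put $y^0=\sum_{j\le j_*}z_{(j)}$. Either $2^{-j_*}\le2\eta^{1/2}$ or $2^{-j_*}\le2(\dt)^{1/2}$. Hence
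\[
\|z_0-y^0\|\lesssim\eta^{\alpha/2}\|z_0\|_\alpha+(\dt)^\beta\|z_0\|_{2\beta}.
\]
Both evolutions are contractive, so we may assume from now on that $z_0=y^0$.

Let $y^k=\mathcal T^ky^0$. By \eqref{time} and $4^j\dt\le1$,
\[
\|y^k-T(t_k)y^0\|^2\lesssim\sum_{j\le j_*}(4^j\dt)^{2\beta}\|z_{(j)}\|^2\le(\dt)^{2\beta}\|z_0\|_{2\beta}^2 .
\]
The difference $e^k=z^k-\cR y^k$ satisfies
\[
e^{k+1}-e^k=\dt\,\A_he^{k+1/2}+\dt\,(\A_h\cR-\cR\A)y^{k+1/2},\qquad e^0=\cP(I-\cR)y^0 .
\]
As $\A_h$ is dissipative, \eqref{cons} gives $\|e^{k+1}\|\le\|e^k\|+C\eta^2\dt\,\|\A^3y^{k+1/2}\|$. We sum over all $k$ using \eqref{block}. With \eqref{ritz} and $\|\A y^k\|\le\|\A y^0\|$ we find
\begin{equation}\label{space}
\sup_k\|z^k-y^k\|\lesssim\eta\|\A y^0\|+\sum_{j\le j_*}(4^j\eta)^2\|z_{(j)}\| .
\end{equation}
For $j\le j_*$ we have $2^j\eta\le(4^j\eta)^{\alpha/2}$, so the first term is $\lesssim\eta^{\alpha/2}\|z_0\|_\alpha$. The sum is at most
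\[
\eta^{\alpha/2}\|z_0\|_\alpha\sum_{j\le j_*}(4^j\eta)^{2-\alpha/2}\le\tfrac43\,\eta^{\alpha/2}\|z_0\|_\alpha .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{femsharp}}]
In both cases we take $z_0=\psi_n$, so that $\|z_0\|_\theta\asymp s_n^\theta$. We show that the error is bounded below by a positive constant for some $n$ with $s_n\asymp(\dt)^{-1/2}$ or $s_n\asymp1/h$, respectively.

\emph{Time step.} Choose $\lambda=\lambda_n$ with $\frac18\le\dt|\lambda|^2\le\frac14$, and let $k=\lceil|\lambda|/\dt\rceil$. By \eqref{space}, $z^k\to r(\dt\lambda)^k\psi_n$ as $h\to0$. Since $\log r(x)=x+x^3/12+\mathcal O(x^5)$,
\[
r(\dt\lambda)^k=e^{\lambda t_k}e^{\xi},\qquad|\xi|=\tfrac1{12}(\dt)^2|\lambda|^4(1+o(1))\quad\text{as }\dt\to0 .
\]
Thus $c\le|\xi|\le1$, while $|e^{\lambda t_k}|\ge c$ by Theorem \ref{spec}. Hence $|r(\dt\lambda)^k-e^{\lambda t_k}|\ge c$.

\emph{Mesh width.} As $\dt\to0$, the scheme converges on bounded time intervals to $z_h(t)=e^{t\A_h}\cP\psi_n$. Choose $s=s_n$ with $m_0\le hs\le2m_0$. We shall fix first a small $\varepsilon\in(0,1)$, then a large $m_0$, and then take $h$ small. Suppose that $\|z_h(t)-e^{\lambda_nt}\psi_n\|\le\varepsilon$ for all $t\ge0$. Since $\lambda_n-is=\mathcal O(1/s)$, \eqref{close} gives
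\[
\|z_h(t)-e^{ist}z_n\|\lesssim\varepsilon,\qquad0\le t\le\varepsilon s .
\]
The function $g(t)=e^{-ist}\langle z_h(t),\cR z_n\rangle$ is bounded by a constant, and \eqref{Ah} yields
\[
g'=ise^{-ist}\langle z_h,(I-\cR)z_n\rangle+e^{-ist}\langle\Q z_h,\cR z_n\rangle .
\]
Let $e=\phi_n-R_h\phi_n$. Then $\|e\|_H\lesssim h^4s^2$ by \eqref{AN}, and $(\phi_n,e)_H=\|e\|_a^2/s^2$. Only the velocity components contribute to the first term of $g'$. On $[0,\varepsilon s]$ this term therefore equals
\[
\frac i{2s}\|e\|_a^2+\mathcal O(\varepsilon h^4s^3).
\]
The function $(R_h\phi_n)''$ is linear on each cell. Approximating $\phi_n''$ by a quadratic polynomial on each cell, we get
\[
\|e\|_a\ge ch^2\|\phi_n^{(4)}\|_{L^2}-Ch^3\|\phi_n^{(5)}\|_{L^2}\ge ch^2s^2-Ch^3s^{5/2}\gtrsim h^2s^2 .
\]
Here we used $\phi_n^{(4)}=s^2\phi_n$, \eqref{flat}, and $h\sqrt s\to0$.

For the second term of $g'$, dissipativity gives $\int_0^\infty\|\Pi z_h\|^2dt\lesssim1$, as in \eqref{diss}. Also $\|\Pi\cR z_n\|\lesssim s^{-1/2}+h^4s^2\lesssim s^{-1/2}$ for small $h$. So the integral of this term over $[0,\varepsilon s]$ is bounded. Altogether,
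\[
C\ge|g(\varepsilon s)-g(0)|\ge\varepsilon(hs)^4(c-C\varepsilon)-C,
\]
with constants independent of $\varepsilon$ and $m_0$. For $\varepsilon<c/(2C)$ and large $m_0$ this is a contradiction. Hence the error exceeds $\varepsilon$ at some time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aug} B. Augner, \emph{Uniform exponential stabilisation of serially connected inhomogeneous Euler-Bernoulli beams}, arXiv:1810.10269.

\bibitem{BO} I. Babu\v ska, J. E. Osborn, \emph{Generalized finite element methods: their performance and their relation to mixed methods}, SIAM J. Numer. Anal. 20 (1983).

\bibitem{Bak} G. A. Baker, \emph{Error estimates for finite element methods for second order hyperbolic equations}, SIAM J. Numer. Anal. 13 (1976).

\bibitem{CZ} C. Castro, E. Zuazua, \emph{Concentration and lack of observability of waves in highly heterogeneous media}, Arch. Ration. Mech. Anal. 164 (2002).

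\bibitem{CPSST} R. Chill, L. Paunonen, D. Seifert, R. Stahn, Y. Tomilov, \emph{Nonuniform stability of damped contraction semigroups}, Anal. PDE 16 (2023).

\bibitem{CDS} F. Colombini, E. De Giorgi, S. Spagnolo, \emph{Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps}, Ann. Scuola Norm. Sup. Pisa 6 (1979).

\bibitem{EK} H. Egger, T. Kugler, \emph{Uniform exponential stability of Galerkin approximations for damped wave systems}, arXiv:1511.08341.

\bibitem{FZ} F. Fanelli, E. Zuazua, \emph{Weak observability estimates for 1-D wave equations with rough coefficients}, arXiv:1305.0530.

\bibitem{FP} M. Fkirine, L. Paunonen, \emph{Polynomial stability of wind turbine tower models}, arXiv:2503.22432.

\bibitem{GI} B.-Z. Guo, S. A. Ivanov, \emph{Boundary controllability and observability of a one-dimensional nonuniform SCOLE system}, J. Optim. Theory Appl. 127 (2005).

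\bibitem{Haj} Z. Hajjej, \emph{Uniformly polynomially stable approximations for a class of second order evolution equations}, arXiv:1306.3807.

\bibitem{KT} A. Kugi, D. Thull, \emph{Infinite-dimensional decoupling control of the tip position and the tip angle of a composite piezoelectric beam with tip mass}, in: Control and Observer Design for Nonlinear Finite and Infinite Dimensional Systems, Springer, 2005.

\bibitem{LN} W. Leighton, Z. Nehari, \emph{On the oscillation of solutions of self-adjoint linear differential equations of the fourth order}, Trans. Amer. Math. Soc. 89 (1958).

\bibitem{LM} W. Littman, L. Markus, \emph{Stabilization of a hybrid system of elasticity by feedback boundary damping}, Ann. Mat. Pura Appl. 152 (1988).

\bibitem{MA} M. Mileti\'c, A. Arnold, \emph{A piezoelectric Euler-Bernoulli beam with dynamic boundary control: stability and dissipative FEM}, Acta Appl. Math. 138 (2015); arXiv:1507.02542.

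\bibitem{PS} L. Paunonen, D. Seifert, \emph{Polynomial stability of non-linearly damped contraction semigroups}, arXiv:2509.04275.

\bibitem{Rao} B. Rao, \emph{Uniform stabilization of a hybrid system of elasticity}, SIAM J. Control Optim. 33 (1995).

\bibitem{RSS} J. Rozendaal, D. Seifert, R. Stahn, \emph{Optimal rates of decay for operator semigroups on Hilbert spaces}, Adv. Math. 346 (2019).

\bibitem{Tar} S. Tarama, \emph{Energy estimate for wave equations with coefficients in some Besov type class}, Electron. J. Differential Equations 2007, No. 85.

\bibitem{Zhou} J. Zhou, \emph{Meromorphic lifting and sharp resolvent growth for a boundary-damped Euler--Bernoulli beam with a tip body}, arXiv:2612.03831.

\end{thebibliography}

\end{document}
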